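\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\co}{\mathbb{C}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title[Exponential convergence of renormalization]{A short proof of the exponential convergence of renormalization for multimodal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Smania's theorem that the renormalizations of two maps of type $n$ with the same bounded combinatorics approach each other exponentially fast. The only estimate taken from renormalization theory is the complex bound for an individual real analytic map.
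\end{abstract}

\maketitle

\section{Introduction}

Sullivan \cite{Su} proved that the renormalizations of two unimodal maps with the same bounded combinatorics approach each other. He used complex bounds and a Teichm\"uller theory of laminations. McMullen \cite{Mc2} showed that the rate is exponential. His proof finds small Julia sets at all places and scales, deduces that towers are rigid, and extracts a rate from an inflexibility theorem in hyperbolic $3$-space. Lyubich \cite{Ly} replaced the last step by the Schwarz lemma. After work of Hu \cite{Hu} on bimodal maps, Smania proved complex bounds for multimodal maps \cite{Sm1} and carried McMullen's proof over to them \cite{Sm2}.

Avila and Lyubich \cite{AL} found a softer route, which also covers unbounded combinatorics, and Wang \cite{W} adapted it to multimodal maps. It passes through path holomorphic structures on hybrid classes, Carath\'eodory metrics, and almost periodic cocycles. That the combinatorics determines the hybrid class is a separate theorem in that approach.

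Here we deduce Smania's theorem (Theorem \ref{main}), together with the statement about hybrid classes, from the complex bounds and classical facts. Unbounded combinatorics is not treated. The main point is that an invariant Beltrami differential can be multiplied by a constant. If a real tower had a nonzero one, it would be conjugate to other real towers by maps of arbitrarily large dilatation. But the complex bounds are the same for all real maps. So such a conjugacy agrees on the Julia sets with maps of universally bounded dilatation, and these Julia sets become dense in the plane. This argument takes the place of the construction of small Julia sets in \cite{Mc2,Sm2} and of the cocycle theory in \cite{AL}.

Much of what surrounds it is borrowed. The pullback argument is Sullivan's, and so is the idea of playing a long Beltrami path against universal bounds (see \cite[Chapter VI]{MS}). Towers and the density of their Julia sets are due to McMullen. Obtaining a rate from the Schwarz lemma is Lyubich's idea, and moving a fundamental annulus holomorphically goes back to \cite{DH}. What appears to be new is that density can replace Sullivan's almost geodesic principle, which reduces the rigidity of real towers to a few lines.

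\subsection{Outline of paper}
Section \ref{pl} lists the classical facts we use and introduces compact classes of real maps. Section \ref{ren} states the complex bounds and shows that Julia sets are almost dense near the critical point. In Section \ref{hyb} we prove that the combinatorics determines the hybrid class. Section \ref{conv} contains the rigidity of towers and the exponential convergence.

\subsection{Multimodal maps}
Fix $n\geq1$ and $C\geq2$, and put $d=2^n$ and $I=[-1,1]$. A constant is \textbf{uniform} if it depends only on $n$ and $C$.

\begin{defi}
A \textbf{multimodal map of type $n$} is a map $f=f_n\circ\dots\circ f_1$, given with its factors. Each $f_i\colon I\to I$ is even and real analytic, $f_i(\pm1)=-1$, $f_i(0)\geq0$, and the only critical point of $f_i$ is a quadratic maximum at $0$. The \textbf{extended map} is $F(x,i)=(f_i(x),i+1)$ on $I\times\mathbb{Z}/n$. We write $P(F)$ for the closure of the orbits of its $n$ critical points, these points included.
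\end{defi}

A \textbf{cycle} of period $N$ is a family of closed intervals $J_t$, $t\in\mathbb{Z}/N$, with disjoint interiors, such that:
\begin{itemize}
\item $F(J_t)\subset J_{t+1}$ and $F(\partial J_t)\subset\partial J_{t+1}$;
\item each critical point is the midpoint of one of them, called \textbf{central}, and $(0,1)\in J_0$;
\item the $n$ iterates of $F$ leading from each central interval to the next are, after linear rescaling, the factors of a multimodal map of type $n$.
\end{itemize}
Cycles are nested, and their periods form a sequence $n=N_0<N_1<\cdots$ in which each term divides the next. The largest cycle of period $N_k$ is the cycle of \textbf{level} $k$. The map of type $n$ that it defines is the \textbf{renormalization}
\[
R^kf(x)=\rho_k^{-1}f^{N_k/n}(\rho_kx),
\]
where $-\rho_k=-\rho_k(f)$ is the periodic endpoint of $J_0$.

We say that $f$ has \textbf{bounded combinatorics} if the sequence $N_k$ is infinite and $N_{k+1}\leq CN_k$. Two such maps have the \textbf{same combinatorics} if at every level their cycles have the same period, the same central indices, and the same order on each copy of $I$. Let $\Pol$ be the set of maps with bounded combinatorics whose factors are quadratic polynomials $b_i-(1+b_i)z^2$. This is the set $Pol_n^\infty(C)$ of \cite{Sm2}.

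\section{Polynomial-like maps}\label{pl}

\subsection{Classical facts}
All polynomial-like maps $f\colon U\to V$ below have degree $d$ and connected filled Julia set $K(f)$. The modulus of $f$ is that of $V\setminus\overline U$, and $K_\delta(f)$ is the $\delta$-neighborhood of $K(f)$. A quasiconformal (qc) conjugacy is \textbf{hybrid} if its Beltrami coefficient vanishes a.e.\ on $K(f)$. A qc homeomorphism $h$ of $\co$ is \textbf{normalized} if it fixes $0$ and $-1$, and $\norm h$ denotes the $L^\infty$ norm of its Beltrami coefficient. \textbf{Symmetric} always refers to reflection in $\re$.

We use the measurable Riemann mapping theorem with holomorphic parameters, the compactness and quasisymmetry of normalized qc maps, the $\lambda$-lemma \cite{MSS}, Koebe's theorems, and the Fatou--Sullivan classification of Fatou components. We also use the following two facts.

\smallskip
\noindent\textbf{(A) Compactness} (\cite[Theorems 5.8 and 5.11]{Mc1}, \cite[Chapter 4]{Mc2}). The polynomial-like maps of modulus at least $a$ form a compact set in the Carath\'eodory topology, up to affine conjugacy, and $K(f)$ is upper semicontinuous. Each has a restriction of modulus at least $a'$ with $\diam V\leq\diam K(f)/a'$, where $a'=a'(a,d)>0$. Two polynomial-like maps that agree near an invariant interval containing their critical values have a common polynomial-like restriction of degree $d$, and hence the same filled Julia set.

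\smallskip
\noindent\textbf{(B) Straightening} (\cite[Chapter I]{DH}, with the bounds of \cite[Chapter 4]{Mc2}). If $f$ has modulus at least $a$, there are a polynomial $p$, with Green function $G_p$, and a $Q(a)$-qc homeomorphism of $\co$ which is a hybrid conjugacy from $p\colon\{G_p<1\}\to\{G_p<d\}$ to a restriction of $f$. Both can be chosen symmetric if $f$ is. A hybrid conjugacy between two polynomials agrees on the filled Julia set with an affine conjugacy. Consequently, \emph{a hybrid conjugacy between two maps of modulus at least $a$ agrees on the filled Julia set with a $Q(a)^2$-qc homeomorphism of $\co$.}

\subsection{Compact sets}

\begin{defi}
An \textbf{extension} of a multimodal map $f$ of type $n$ is a holomorphic extension of its factors to branched double coverings $f_i\colon U_i\to U_{i+1}$ between topological discs containing $I$, with $U=U_1\Subset U_{n+1}=V$. It is an \textbf{$m$-extension} if it is symmetric, has modulus at least $m$, and $V\subset D(0,1/m)$. We denote by $\B(m)$ the set of maps with bounded combinatorics that have an $m$-extension.
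\end{defi}

In an $m$-extension, the preimage of $V\setminus K(f)$ in $U_i$ is an annulus of modulus at least $m/d$ surrounding $I$.

\begin{lem}\label{basic}
Let $f\in\B(m)$. Then the critical orbits of $F$ are infinite, the periodic points in $I$ are repelling, $K(f)$ is nowhere dense, and there is only one cycle of each period $N_k$.
\end{lem}

\begin{proof}
Each critical orbit runs periodically through the $N_k$ intervals of level $k$, for every $k$, so its limit set is infinite. Hence there are no attracting or parabolic orbits. There is no Siegel disc, since its boundary would lie in $I$. So $K(f)$ has no interior. Real periodic points have real multipliers, and therefore repel. Between the periodic endpoints of two distinct cycles of the same period there would be a nonrepelling periodic point.
\end{proof}

Every map of type $n$ satisfies $f([-1,0])\supset[-1,0]$. Hence it has the scale invariant property
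\begin{equation}\label{der}
f'(0)=0,\qquad \max_I|f'|\geq1.
\end{equation}

\begin{lem}\label{compact}
Every sequence in $\B(m)$ has a subsequence which converges, with its factors and $m$-extensions, to some $f\in\B(m)$, and along which the cycles of each level $k$ converge to the cycle of $f$ of some level $k'\geq k$.
\end{lem}

\begin{proof}
By (A) we may assume that the extensions converge. Each factor has the form $\psi(z^2)$ with $\psi$ univalent, $\psi(0)\in[0,1]$ and $\psi(1)=-1$. By Koebe's theorem we may assume that the factors converge too, and then the limit $f$ is of type $n$ and has an $m$-extension.

We may also assume that each $N_k$ is eventually constant and that the intervals of level $k$ converge. By \eqref{der}, applied to the $k$-th renormalizations, $J_0$ does not shrink to a point. Neither does $J_t\supset F^t(J_0)$. So the limit is a cycle of $f$ of period $N_k$. Thus $f$ has bounded combinatorics, and Lemma \ref{basic} identifies the limit cycles.
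\end{proof}

\begin{cor}\label{const}
For every $m$ there are $\epsilon>0$ and $c_1\geq c_2\geq\dots>0$ such that for all $f\in\B(m)$:
\begin{enumerate}
\item[(a)] $f([-\tau,\tau])\subset[-\tau+\epsilon,\tau-\epsilon]$ for some $\tau\in[1/2,1]$;
\item[(b)] $P(F)$ is at distance at least $\epsilon$ from the endpoints $\pm1$, and $|\rho_1|\leq1-\epsilon$;
\item[(c)] the intervals of level $k$ have length at least $c_k$.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma \ref{basic}, $f_i(0)<1$ for all $i$, and $-1$ is repelling. So for $\tau$ close to $1$, the interval $(-\tau,\tau)$ contains $f([-\tau,\tau])$ and the critical values of $f$. These conditions are open, so compactness gives (a) and the first part of (b). The first copy of $I$ contains an interval of level $1$ other than $J_0$. It meets $P(F)$, so $|\rho_1|\leq1-\epsilon$. Item (c) follows from Lemma \ref{compact}.
\end{proof}

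\subsection{Real deformations}

\begin{lem}\label{straight}
Every $f\in\B(m)$ is hybrid conjugate to some $p\in\Pol$ by a normalized $Q(m)$-qc map.
\end{lem}

\begin{proof}
Take a symmetric straightening and normalize it. The factors of $f$ express $p\colon\{G_p<1\}\to\{G_p<d\}$ as a composition of $n$ double coverings. Since $p$ is unbranched over $\{G_p\geq d\}$, this factorization extends over $\co$. The intermediate surfaces are planes, and complex conjugation lifts to them. Choose coordinates that put the points corresponding to $0$ and $-1$ at $0$ and $-1$. The factors become real even quadratic polynomials fixing $-1$, and their extended map is conjugate to $F$ by increasing maps of $I$.
\end{proof}

\begin{lem}\label{deform}
Let $f\colon U\to V$ be an $m$-extension of a map in $\B(m)$. Let $H$ be a normalized qc map whose Beltrami coefficient $\mu$ is symmetric, even and $f$-invariant. Then $HfH^{-1}$ has the same combinatorics as $f$ and belongs to $\B(m')$, where $m'$ depends only on $m$ and $\norm H$. If $f\in\Pol$ and $\mu$ is invariant on all of $\co$, then $HfH^{-1}\in\Pol$.
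\end{lem}

\begin{proof}
For $1<i\leq n$, pull $\mu$ back to $U_i$ by $f_n\circ\dots\circ f_i$, extend it by zero, and let $H_i$ be the normalized solution. In the polynomial case take $U_i=\co$. Put $H_1=H_{n+1}=H$. Each $H_i$ is odd, symmetric and increasing on $\re$. The maps $H_{i+1}f_iH_i^{-1}$ are the required factors, and the $H_i$ carry cycles to cycles. The bounds on the modulus and on $H(V)$ follow from the bound on the dilatation.
\end{proof}

\begin{rem}[Stretching]\label{stretch}
Suppose a family of symmetric holomorphic maps preserves a bounded Beltrami differential $\mu\neq0$. Then it preserves $\mu^*(z)=\overline{\mu(\bar z)}$, and hence the symmetric differentials $\mu+\mu^*$ and $i(\mu-\mu^*)$. One of these is nonzero. So the family preserves a symmetric differential of any prescribed norm $\kappa\in(0,1)$.
\end{rem}

\section{Renormalization}\label{ren}

\subsection{Complex bounds}
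Our input is the main theorem of \cite{Sm1}, on which \cite{Sm2} also rests. It is restated for extended maps in \cite[\S2.4]{Sm3}. See \cite{CST} for general real analytic maps.

\begin{pro}[Complex bounds \cite{Sm1}]\label{cb}
There is a uniform $a>0$ such that, if $f$ is a multimodal map of type $n$ with bounded combinatorics, then $R^kf$ has an extension of modulus at least $a$ for all sufficiently large $k$.
\end{pro}

By (A) and \eqref{der}, $I$ cannot be small compared with the filled Julia set of such an extension. So (A) gives a restriction with bounded range and definite modulus, which we make symmetric by intersecting it with its mirror image. Thus there is a uniform $m$ such that $R^kf\in\B(2m)$ for all large $k$. We take $m$ so small that $p\colon\{G_p<1\}\to\{G_p<d\}$ is an $m$-extension for every $p\in\Pol$.

\emph{From now on $m$ is fixed, $\B=\B(m)$, and $\epsilon$, $c_k$ are the constants of Corollary \ref{const} for $\B$.} We also fix a uniform $\delta>0$ such that $K_{3\delta}(f)\subset U$ for every $m$-extension. By Cauchy's estimate, $f'$ is then uniformly bounded on $K_{2\delta}(f)$.

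\begin{lem}\label{iterate}
Let $f\colon U\to V$ and $R^kf\colon U'\to V'$ be extensions with $\rho_kV'\subset V$. Then the second is a rescaled restriction of an iterate of the first.
\end{lem}

\begin{proof}
Let $W$ be the component of $f^{-N_k/n}(\rho_kV')$ containing $0$. We have two proper maps onto $\rho_kV'$, defined on $W$ and on $\rho_kU'$. They agree on the component $X$ of $W\cap\rho_kU'$ containing $0$. By properness, $X$ has no boundary point in either domain. So $W=X=\rho_kU'$.
\end{proof}

\begin{pro}\label{uniform}
For every $m'>0$ there is $L(m')$ with the following property. Given $f,g\in\B(m')$ with $m'$-extensions, there is $k$ with $1\leq k\leq L(m')$ such that both $R^kf$ and $R^kg$ have $m$-extensions which are rescaled restrictions of iterates of the given ones.
\end{pro}

\begin{proof}
Otherwise there are pairs $f^\nu,g^\nu$ for which no $k\leq\nu$ works. Let them converge to $f,g$ as in Lemma \ref{compact}. All deep renormalizations of $f$ and $g$ have $2m$-extensions, and their scales tend to zero by Corollary \ref{const}(b). By Lemma \ref{iterate}, from some level $k$ on these extensions are rescaled restrictions of iterates. Such a restriction persists, with its factors, under small perturbations, after slightly shrinking its range. The cycles of level $k$ of $f^\nu$ and $g^\nu$ converge to cycles of level at least $k$. So this $k$ works for large $\nu$, a contradiction.
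\end{proof}

Put $L=L(m)$, and call a level $k$ \textbf{good} for $f$ if $R^kf\in\B$. Any two maps in $\B$ have a sequence of common good levels which starts at $0$ and has gaps at most $L$. After each good level $|\rho_k|$ drops by a factor of at most $1-\epsilon$, so $\rho_k\to0$ uniformly on $\B$.

\subsection{The Julia set near the critical point}

\begin{pro}\label{dense}
For every $\theta>0$ there is $r>0$ such that $\dist(z,K(f))\leq\theta|z|$ for all $f\in\B$ and $|z|<r$.
\end{pro}

\begin{proof}
By Lemma \ref{straight} and quasisymmetry, we may assume $f\in\Pol$. Let $z\notin K(f)$, and write $F^t(z)=z_t=x_t+iy_t$. A map $b-(1+b)z^2$ multiplies $|y|$ by $2(1+b)|x|$ and has derivative of modulus $2(1+b)|z|$. So, if $y_t\neq0$,
\[
\frac{|(F^t)'(z)|}{|y_t|}=\frac1{|y_0|}\prod_{s<t}\frac{|z_s|}{|x_s|}.
\]

Suppose that $x_t\in I$ and $0<|y_t|\leq1$. On the disc about $z$ of radius $\Delta=\dist(z,K(f))$, the map $F^t$ omits $I$. So $1/(F^t-x_t)$ maps this disc into a simply connected plane domain with a boundary point in $\overline\D$. The Schwarz lemma and Koebe's $1/4$-theorem give $\Delta|(F^t)'(z)|/y_t^2\leq4(1+1/|y_t|)\leq8/|y_t|$. Therefore
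\begin{equation}\label{prod}
\dist(z,K(f))\leq8|z|\prod_{s<t}\frac{|x_s|}{|z_s|}.
\end{equation}

It remains to find many small factors. By Corollary \ref{const}(a) and the bound on derivatives, there is a uniform $\eta\in(0,1)$ such that each map in $\B$ sends its rectangle $[-\tau,\tau]\times[-\eta,\eta]$ into $[-\tau,\tau]\times[-1,1]$. Choose good levels $0=k_0<k_1<\cdots$ with uniformly bounded gaps such that $r_j=|\rho_{k_j}|$ satisfies $r_{j+1}\leq\eta r_j$. Let $S_j$ be the rectangle of $R^{k_j}f$, multiplied by $r_j$.

Given $M$, the set $S_0\cap\dots\cap S_M$ contains a disc $D(0,r)$ with $r$ independent of $f$, by Corollary \ref{const}(c). Let $z$ lie in this disc. For each $j\leq M$, the orbit of $z$ under $F^{N_{k_j}}$ must leave $S_j$, and it can only do so vertically. So there is a time $t_j$ with
\[
|x_{t_j}|\leq r_j,\qquad \eta r_j<|y_{t_j}|\leq r_j .
\]
These $M+1$ times are distinct. Applying \eqref{prod} at the largest one, we get $\dist(z,K(f))\leq8(1+\eta^2)^{-M/2}|z|$.
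\end{proof}

\section{Hybrid conjugacy}\label{hyb}

\begin{thm}\label{rigid}
Two polynomials in $\Pol$ with the same combinatorics are equal. No $f\in\B$ has a nonzero invariant Beltrami differential supported on $K(f)$. In particular, every qc conjugacy from $f\in\B$ to a polynomial-like map is hybrid.
\end{thm}

Let $p,\tilde p\in\Pol$ have the same combinatorics, and let $F,\tilde F$ be their extended maps on $\co\times\mathbb{Z}/n$. Fix common good levels $0=k_0<k_1<\cdots$ with gaps at most $L$. The \textbf{children} of an interval $J$ of level $k_j$ are the intervals of level $k_{j+1}$ inside it; there are at least two. Let $T(J)$ be the convex hull of $P(F)\cap J$. The next lemma is a form of the real bounds of \cite{Hu,Sm1}. We include a proof because the uniformity of the constant matters.

\begin{lem}[Bounded geometry]\label{geom}
There is a uniform $b>0$ such that the hulls $T(J')$ of the children of $J$, and the gaps between them, have length at least $b|T(J)|$.
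\end{lem}

\begin{proof}
We claim that, for a uniform $c>0$, the children of $J$ have length at least $c|J|$, and the points of the critical orbits in $J$ are at distance at least $c|J|$ from $\partial J$. The critical orbits are infinite, so they avoid the endpoints of cycles. Hence for central $J$ the claim is Corollary \ref{const} for $R^{k_j}p$.

Otherwise let $F^s$ map $J$ homeomorphically onto the next central interval. It sends children onto children and critical orbits into critical orbits. Up to scale, $F^s$ is the final part of a factor $U_i\to U_{i+1}$ of an $m$-extension of $R^{k_j}p$. This factor has degree two, and so does its first step. So the inverse of $F^s|J$ extends univalently to the rescaled $U_{i+1}$. By Koebe's theorem $F^s|J$ has uniformly bounded distortion, and the claim follows.

Thus the gaps in $T(J)$ have length at least $c^2|J|$. In particular $|T(J)|\geq c^2|J|$ for every $J$, so $|T(J')|\geq c^3|J|$. Take $b=c^3$.
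\end{proof}

Say that a map \textbf{preserves signs} if it preserves each copy of $\co$ and the signs of the real and imaginary parts. Note that $z$ is determined by its signs and by $\tilde F(z)$.

\begin{lem}[Pullback]\label{pull}
There is exactly one conjugacy $h$ from $F$ to $\tilde F$ which preserves signs and is conformal near infinity. It is $Q_1$-qc, with $Q_1$ uniform.
\end{lem}

\begin{proof}
B\"ottcher coordinates give a unique conformal conjugacy $\beta$ near infinity that preserves signs. So $h=\beta$ near infinity. This determines $h$ on the basin of infinity, which is dense. Uniqueness follows.

For existence, let $D(J)$ be the round disc concentric with $T(J)$ of diameter $(1+b/2)|T(J)|$. By Lemma \ref{geom}, the discs of the children of $J$ lie in $D(J)$. Their radii, their mutual distances and their distances to $\partial D(J)$ are all comparable to $|T(J)|$. The same holds for $\tilde p$, with the discs in the same order.

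So $D(J)\setminus\bigcup D(J')$ can be mapped onto its counterpart by a symmetric map of uniformly bounded dilatation which is affine, with positive derivative, on each boundary circle. Outside the discs of level $0$, interpolate so as to obtain $\beta$ on $\{|z|>r_0\}$, for a large uniform $r_0$. Glue these maps down to level $k_j$, fill in the remaining discs affinely, and let $j\to\infty$. We obtain a symmetric $Q_1$-qc map $h_0$, with $Q_1$ uniform. It is increasing on $\re$, fixes the critical points, and conjugates $F$ to $\tilde F$ on the forward invariant set $E=P(F)\cup\{|z|>r_0\}$.

Define $h_{s+1}$ as the lift $\tilde F\circ h_{s+1}=h_s\circ F$ that preserves signs. It exists because $h_s$ is symmetric, increasing, and matches the critical values. By induction, $h_{s+1}$ is $Q_1$-qc and equals $h_s$ on $F^{-s}(E)\supset E$. These sets increase to a dense set. So $h_s$ converges to the required conjugacy.
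\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Suppose that $p\in\Pol$ has a nonzero invariant differential supported on $K(p)$. By Remark \ref{stretch} it has a symmetric one of any norm $\kappa<1$, which is even because $p$ is even. The maps $H_i$ in the proof of Lemma \ref{deform} conjugate $F$ to the extended map of some $\tilde p\in\Pol$ with the same combinatorics. They preserve signs and are conformal near infinity. So they are $Q_1$-qc by Lemma \ref{pull}, which is false for $\kappa$ close to $1$. By Lemma \ref{straight}, the conclusion passes from $\Pol$ to $\B$.

Now let $p,\tilde p$ have the same combinatorics. The conjugacy of Lemma \ref{pull} is conformal outside $K(p)$, hence everywhere. It is increasing on $\re$ and maps $K(p)\cap\re=I$ onto $I$. So it is the identity.
\end{proof}

\section{Convergence of renormalization}\label{conv}

\subsection{Towers}

\begin{defi}
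A \textbf{tower} is a sequence of maps $z\mapsto s_jf_j(z/s_j)$, where $f_j\colon U^j\to V^j$ is an $m$-extension of a map in $\B$, $s_j\in\re$, and $|s_j|\to\infty$.
\end{defi}

We do not need the usual requirement that each map be a renormalization of the next.

\begin{thm}[Rigidity of towers]\label{tower}
A bounded Beltrami differential on $\co$ which is invariant under all maps of a tower vanishes.
\end{thm}

\begin{proof}
Otherwise, by Remark \ref{stretch}, there is a symmetric invariant differential of any norm $\kappa<1$. It is even, because the $f_j$ are even and the sets $s_jU^j$ cover $\co$. Let $H$ be its normalized solution, and put
\[
H_j(z)=H(s_jz)/H(s_j),\qquad g_j=H_jf_jH_j^{-1}.
\]
By Lemma \ref{deform}, $g_j\in\B(m')$ for some $m'\leq m$ which depends on $\kappa$ but not on $j$. Let $k_j\leq L(m')$ be given by Proposition \ref{uniform} for the pair $f_j,g_j$. Replace $f_j$ by $R^{k_j}f_j$ and $s_j$ by $s_j\rho_{k_j}(f_j)$. By Corollary \ref{const}(c) we still have a tower, and it preserves the same differential. The map $g_j$ is replaced by $R^{k_j}g_j$.

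Now both $f_j$ and $g_j$ have extensions of modulus at least $m$. The conjugacy $H_j$ is hybrid by Theorem \ref{rigid}. So by (B) there is a $Q(m)^2$-qc homeomorphism $\Phi_j$ of $\co$ which equals $H$ on $s_jK(f_j)$. For large $j$ this set contains $I$, so a subsequence of $\Phi_j$ converges to a $Q(m)^2$-qc map $\Phi$.

By Proposition \ref{dense}, every $z\in\co$ is a limit of points $z_j\in s_jK(f_j)$. Hence
\[
\Phi(z)=\lim\Phi_j(z_j)=\lim H(z_j)=H(z).
\]
So $(1+\kappa)/(1-\kappa)\leq Q(m)^2$ for every $\kappa<1$, which is absurd.
\end{proof}

\subsection{Exponential convergence}

\begin{defi}
A \textbf{deformation} of $f\in\B$ is a normalized qc map $h$ whose Beltrami coefficient is invariant under some extension $f\colon U\to V$ with $U\supset K_\delta(f)$. We write $f_h$ for the polynomial-like germ $hfh^{-1}$. Two deformations are \textbf{equivalent} if they agree on $K(f)$ and define the same germ. The \textbf{rescalings} of $h$ are the normalized maps
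\[
h_k(z)=-h(\rho_kz)/h(-\rho_k).
\]
\end{defi}

Suppose $k$ is good for $f$ and so large that $|\rho_k|\leq m\delta$. By Lemma \ref{iterate}, the Beltrami coefficient of $h_k$ is invariant under every $m$-extension of $R^kf$. So $h_k$ is a deformation of $R^kf$, and $(R^kf)_{h_k}$ is a rescaled iterate of $f_h$.

\begin{pro}\label{half}
For every $\kappa<1$ there is $M(\kappa)\geq1$ with the following property. Let $h$ be a deformation of $f\in\B$ with $\norm h\leq\kappa$, and let $k\geq M(\kappa)$ be good for $f$. Then $h_k$ is equivalent to a deformation $h'$ of $R^kf$ with $\norm{h'}\leq\norm h/2$.
\end{pro}

\begin{proof}
Suppose there is a sequence of counterexamples $(f,h,k)$ with $k\to\infty$. We omit the index of the sequence and pass to subsequences freely.

Let $\mu\neq0$ be the Beltrami coefficient of $h$, and fix $\kappa'\in(\kappa,1)$. For $\lambda\in\D$, let $\phi_\lambda$ be the $k$-th rescaling of the deformation with coefficient $\lambda\kappa'\mu/\norm h$. Then $h_k=\phi_{\lambda_*}$ with $\lambda_*=\norm h/\kappa'$. Let $g_0$ be an $m$-extension of $R^kf$. The family $g_\lambda=\phi_\lambda g_0\phi_\lambda^{-1}$ is holomorphic in $(\lambda,z)$.

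\emph{Step 1: $\phi_\lambda$ tends to the identity on compact sets, uniformly in $\lambda$.} Let $H$ be a limit of maps $\phi_\lambda$, where $\lambda$ may vary along the sequence. Let $k(j)$ be the $j$-th good level before $k$. For fixed $j$ and large $k$, the map $\phi_\lambda$ conjugates
\[
z\mapsto s\,(R^{k(j)}f)(z/s),\qquad s=\rho_{k(j)}/\rho_k,
\]
to a holomorphic map, on the rescaled domain of an $m$-extension. Here $(1-\epsilon)^{-j}\leq|s|\leq2/c_{jL}$. By Lemma \ref{compact} and a diagonal argument, the displayed maps converge to the maps of a tower, and $H$ conjugates each of these to a holomorphic map. By Theorem \ref{tower}, $H$ is conformal, so it is the identity.

\emph{Step 2: a motion of the fundamental annulus.} We may assume that $g_0$ converges to an $m$-extension $g\colon U\to V$. By Step 1, $g_\lambda\to g$ on compact subsets of $U$, uniformly in $\lambda$. Choose a smooth Jordan domain $V'$ with $U\Subset V'\Subset V$, so large that $U'=g^{-1}(V')$ contains $\overline{K_{2\delta}(g)}$. Eventually each $g_\lambda$ has a polynomial-like restriction $U_\lambda\to V'$ of degree $d$, with $U_\lambda$ close to $U'$ and $U_0\supset K_\delta(g_0)$. Its filled Julia set is the connected set $\phi_\lambda(K(g_0))$.

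The map $g$ has no critical point on $\partial U'$. So on a fixed neighborhood $W\Subset V'$ of $\partial U'$, the equation $g_\lambda\circ\psi_\lambda=g_0$ has a unique solution $\psi_\lambda$ close to the identity. It is holomorphic in $(\lambda,z)$ and tends to the identity uniformly in $\lambda$. Fix a smooth function $\chi$ with compact support in $W$ which equals $1$ near $\partial U'$, and put
\[
\Psi_\lambda(z)=z+\chi(z)(\psi_\lambda(z)-z).
\]
These maps tend to the identity in $C^1$, so they are eventually diffeomorphisms of $\co$. Moreover $\Psi_0$ is the identity, $\Psi_\lambda(U_0)=U_\lambda$, and $\Psi_\lambda$ conjugates $g_0$ to $g_\lambda$ on $\partial U_0$. At each point, the Beltrami coefficient of $\Psi_\lambda$ is holomorphic in $\lambda$, uniformly small, and zero for $\lambda=0$. By the Schwarz lemma its modulus is eventually at most $\kappa'|\lambda|/2$.

\emph{Step 3: pulling back.} Keep $\Psi_\lambda$ on $\co\setminus U_0$. On $U_0\setminus K(g_0)$, redefine it by successive lifts $g_\lambda\circ\Psi_\lambda=\Psi_\lambda\circ g_0$, continued in $\lambda$ from the identity. This is possible because $\D$ is simply connected and the critical values of $g_\lambda$ stay in $K(g_\lambda)$. We obtain a holomorphic motion of the dense set $\co\setminus K(g_0)$. By the $\lambda$-lemma it extends to a motion of $\co$ by qc maps, which conjugate $g_0$ to $g_\lambda$ on $U_0$.

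Lifting does not change the dilatation, and there is none on $K(g_0)$ by Theorem \ref{rigid}. So $\norm{\Psi_\lambda}\leq\kappa'|\lambda|/2$. The map $\phi_\lambda^{-1}\Psi_\lambda$ permutes the finitely many periodic points of $g_0$ of each period. By continuity in $\lambda$ it fixes them. They are dense in $K(g_0)$, so $\Psi_\lambda$ is equivalent to $\phi_\lambda$. Thus $h'=\Psi_{\lambda_*}$ satisfies the conclusion, a contradiction.
\end{proof}

Let $g$ be a polynomial-like map, not necessarily real, with a hybrid conjugacy $h$ from some $p\in\Pol$ to $g$. As in \cite{Sm2}, the combinatorics of $g$ is that of $p$, and $R^kg$ is the polynomial-like germ of $g^{N_k/n}$ that corresponds to $R^kp$ under $h$. We normalize it so that the points corresponding to $0$ and $-1$ are $0$ and $-1$. Thus $R^kg=h_k\circ R^kp\circ h_k^{-1}$ when $h$ is normalized. Before rescaling, the sets $K(R^kg)$ are nested.

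\begin{thm}[Exponential convergence]\label{main}
There are $\alpha<1$ and $\delta_0>0$, depending only on $n$ and $C$, with the following property. Let $f$ and $g$ be polynomial-like maps which are hybrid conjugate to maps in $\Pol$ and have the same combinatorics. Then for $k\geq k_0$ the germs $R^kf$ and $R^kg$ extend holomorphically to a neighborhood of $\overline{K_{\delta_0}(R^kf)}$, and
\[
|R^kf(z)-R^kg(z)|\leq\alpha^k\qquad\text{for }z\in K_{\delta_0}(R^kf).
\]
Here $k_0$ depends only on $n$, $C$ and a lower bound for the moduli of $f$ and $g$.
\end{thm}

\begin{proof}
By Theorem \ref{rigid}, $f$ and $g$ are hybrid conjugate to the same $p\in\Pol$. We compare $g$ with $p$. By (B), up to affine conjugacy $g=p_h$ for a deformation $h$ with $\norm h\leq\kappa$, where $\kappa<1$ depends only on the bound for the moduli.

Let $M=M(1/2)$, a uniform constant. Choose good levels $k_1<k_2<\cdots$ for $p$ with
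\[
M(\kappa)\leq k_1\leq M(\kappa)+L,\qquad M\leq k_{i+1}-k_i\leq M+L.
\]
Repeated use of Proposition \ref{half} gives deformations $h^i$ of $R^{k_i}p$, equivalent to $h_{k_i}$, such that
\[
R^{k_i}g=(R^{k_i}p)_{h^i},\qquad\norm{h^i}\leq2^{-i}.
\]

Let $k_i\leq k<k_{i+1}$, and let $\phi$ be the $(k-k_i)$-th rescaling of $h^i$. The map $R^kp$ is obtained from $R^{k_i}p\in\B$ by taking a bounded iterate and rescaling by a bounded factor. So there is a uniform $\delta_1>0$ such that $\phi$ conjugates $R^kp$ to $R^kg$ on $K_{\delta_1}(R^kp)$. This set is uniformly bounded, and so are $R^kp$ and its derivative on it.

Since $\phi$ is normalized, $\phi$ and $\phi^{-1}$ differ from the identity by $O(\norm\phi)=O(2^{-i})$ on bounded sets. Hence, for large $i$, we have $K(R^kg)\subset K_{\delta_1/4}(R^kp)$, the map $R^kg$ is holomorphic on $K_{\delta_1/2}(R^kp)$, and
\[
|R^kg-R^kp|=O(2^{-i})\quad\text{on }K_{\delta_1/2}(R^kp),
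\]
with uniform constants. The same holds for $f$. Since $i\geq(k-k_1)/(M+L)$, the theorem follows with $\delta_0=\delta_1/5$ and $\alpha=2^{-1/(2M+2L)}$.
\end{proof}

\begin{rem}
Theorem \ref{main} contains the exponential convergence theorem of \cite{Sm2}. (The neighborhood is printed there as one of $K(f)$; we read $K(R^kf)$, as in the preceding theorem of that paper.) In \cite{Sm2}, $f$ belongs to a bi-infinite tower, so $f=R^jf_{-j}$ for all $j$, with the moduli of the $f_{-j}$ bounded below. Apply the proof above to $f_{-j}$ and let $j\to\infty$. It shows that some $R^\ell f$ with $\ell\leq M+L$ is a limit of maps in $\B$, and so lies in $\B$. Hence in that case $k_0$ can be chosen to depend on $g$ alone.

The normalization $R^kf(0)=1$ used in \cite{Sm2} changes only the constants. Indeed, $|R^kp(0)|$ is uniformly bounded below by Lemmas \ref{basic} and \ref{compact}, and $R^kf(0)$ and $R^kg(0)$ differ from $R^kp(0)$ by $O(2^{-i})$.
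\end{rem}

\begin{thebibliography}{MSS}

\bibitem[AL]{AL} A. Avila and M. Lyubich, \emph{The full renormalization horseshoe for unimodal maps of higher degree: exponential contraction along hybrid classes}, Publ. Math. IH\'ES \textbf{114} (2011), 171--223.

\bibitem[CST]{CST} T. Clark, S. van Strien and S. Trejo, \emph{Complex bounds for real maps}, Comm. Math. Phys. \textbf{355} (2017), 1001--1119.

\bibitem[DH]{DH} A. Douady and J. H. Hubbard, \emph{On the dynamics of polynomial-like mappings}, Ann. Sci. \'Ecole Norm. Sup. \textbf{18} (1985), 287--343.

\bibitem[Hu]{Hu} J. Hu, \emph{Renormalization, rigidity, and universality in bifurcation theory}, Ph.D. thesis, City University of New York, 1995.

\bibitem[Ly]{Ly} M. Lyubich, \emph{Feigenbaum--Coullet--Tresser universality and Milnor's hairiness conjecture}, Ann. of Math. \textbf{149} (1999), 319--420.

\bibitem[MSS]{MSS} R. Ma\~n\'e, P. Sad and D. Sullivan, \emph{On the dynamics of rational maps}, Ann. Sci. \'Ecole Norm. Sup. \textbf{16} (1983), 193--217.

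\bibitem[Mc1]{Mc1} C. McMullen, \emph{Complex dynamics and renormalization}, Ann. of Math. Studies 135, Princeton, 1994.

\bibitem[Mc2]{Mc2} C. McMullen, \emph{Renormalization and 3-manifolds which fiber over the circle}, Ann. of Math. Studies 142, Princeton, 1996.

\bibitem[MS]{MS} W. de Melo and S. van Strien, \emph{One-dimensional dynamics}, Springer, 1993.

\bibitem[Sm1]{Sm1} D. Smania, \emph{Complex bounds for multimodal maps: bounded combinatorics}, Nonlinearity \textbf{14} (2001), 1311--1330; arXiv:math/0009179.

\bibitem[Sm2]{Sm2} D. Smania, \emph{Renormalization theory for multimodal maps}, arXiv:math/0102129.

\bibitem[Sm3]{Sm3} D. Smania, \emph{Solenoidal attractors with bounded combinatorics are shy}, Ann. of Math. \textbf{191} (2020), 1--79; arXiv:1603.06300.

\bibitem[Su]{Su} D. Sullivan, \emph{Bounds, quadratic differentials, and renormalization conjectures}, AMS Centennial Publications, Vol. II, 1992, 417--466.

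\bibitem[W]{W} Y. Wang, \emph{The full renormalization horseshoe for multimodal maps}, arXiv:2102.12268.

\end{thebibliography}

\end{document}
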